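\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\title{Relaxation oscillations in a prototypical three-timescale system:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kaklamanos, Popovi\'c,
and Kristiansen on stable relaxation oscillations in their prototypical
three-timescale system, with no relation imposed between the two small
parameters. The proof uses neither invariant manifolds nor blow-up. It rests on
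one comparison: the velocity of the fast variable dominates the solutions of the
variational equation, both along an attracting sheet and through the fold. The
argument needs fewer hypotheses than the original one, and it avoids a
monotonicity claim which can fail. For the Koper model, we show that the
oscillation is hyperbolic and attracting throughout the predicted parameter
interval.
\end{abstract}

\section{Introduction}\label{sec:intro}

Koper's model of a chemical oscillator \cite{Koper} consists of the equations
\begin{equation}\label{eq:koper}
\epsilon\dot x=ky+3x-x^3-\lambda,\qquad \dot y=x-2y+z,\qquad \dot z=\delta(y-z),
\end{equation}
whose three variables evolve on three different timescales when $\epsilon$ and
$\delta$ are small. It is a standard example in the theory of mixed-mode
oscillations \cite{MMO}. For $k<0$, an affine change of coordinates places it in
the family
\begin{subequations}\label{eq:sys}
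\begin{align}
\eps\dot x&=F(x)-y=:f(x,y),\\
\dot y&=\alpha x+\beta y-z=:g(x,y,z),\\
\dot z&=\delta\big(\mu+\phi(x,y,z)\big)=:\delta h(x,y,z),
\end{align}
\end{subequations}
where $F(x)=f_2x^2+f_3x^3$ and $f_2>0>f_3$. This family was introduced by
Kaklamanos, Popovi\'c, and Kristiansen \cite{KPK}, who extended a model of Krupa,
Popovi\'c, and Kopell \cite{KrPK}.

Our subject is Theorem~2 of \cite{KPK}, which is presented there as the main
result of the section on singular perturbation. It says that if the two folded
singularities of \eqref{eq:sys} are ``remote'', and if $\mu$ lies in an explicit
interval $(\mu_r^-,\mu_r^+)$, then a stable relaxation oscillation exists for all
$(\eps,\delta)$ in a rectangle $(0,\eps_0)\times(0,\delta_0)$. The two other
theorems of \cite{KPK} concern trajectories that pass near the folded
singularities, and we do not treat them.

The proof in \cite{KPK} checks the hypotheses of a persistence theorem of Szmolyan
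and Wechselberger \cite{SW}, which is built on Fenichel's theory \cite{Fenichel}
and on a blow-up analysis of the fold; see also \cite{KS}. The classical
alternative is by asymptotic expansion \cite{MR,KM}. On either route, the
rectangle requires extra care: one multiplier of the cycle is $1+\Oh(\delta)$, so
hyperbolicity degenerates as $\delta\to0$. Averaging in the manner of Pontryagin
and Rodygin \cite{SY} has the opposite limitation, since it is carried out for
fixed $\eps$.

Our aim is to prove the theorem from the basic theory of ordinary differential
equations alone. The idea is as follows. The velocity $\dot x$ solves a scalar
linear equation with coefficient $F'(x)/\eps$ and forcing $-g/\eps$. A suitable
component $A$ of the linearised flow solves almost the same equation, with forcing
of size $|f|/\eps$. Along an attracting sheet \emph{and through the fold}, $f$ is
small while $g$ stays away from zero. Hence $A$ is small compared with $\dot x$,
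after an initial layer. Since $-A/\dot x$ is the displacement in $y$ on a section
$\{x=\text{const}\}$, this is the contraction that we need.

Several ingredients are borrowed. The singular cycles and the drift function $\R$
are those of \cite{KrPK,KPK}. Cutting an orbit into arcs parametrised by $x$ or by
$y$ is classical for Li\'enard equations \cite{LS}, and using the derivative of a
solution as a comparison function is a familiar device from Sturm theory. Our last
step is a planar instance of the method of sub- and supersolutions for
order-preserving maps; cf.\ Dancer and Hess \cite{DH}. No result from these works
is assumed.

Section~\ref{sec:limit} sets up the singular geometry, and Section~\ref{sec:pert}
contains the theorem and its proof. Section~\ref{sec:koper} applies it to
\eqref{eq:koper}, and Section~\ref{sec:concl} comments on its scope. An example in
Appendix~\ref{app} shows that our stability statement cannot be improved under the
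hypotheses of \cite{KPK}.

\section{The double singular limit: cycles and their drift}\label{sec:limit}

\subsection{The critical manifold}

The function $F$ has a local minimum at $0$ and a local maximum at
$x_+=-2f_2/(3f_3)$. Put
\[
y_+=F(x_+),\qquad z_+=\alpha x_++\beta y_+,\qquad
x_L=-\tfrac12x_+,\qquad x_R=\tfrac32x_+,
\]
so that $F(x_L)=y_+$ and $F(x_R)=0$. The attracting sheets of the critical
manifold $\{f=0\}$ are graphs of decreasing functions: $x=X^-(y)\le0$ for $y\ge0$,
and $x=X^+(y)\ge x_+$ for $y\le y_+$. The folded singularities are the points
$q^-=(0,0,0)$ and $q^+=(x_+,y_+,z_+)$ of the fold lines at which $g$ vanishes.

\begin{assumption}\label{asu}
The function $\phi$ is $C^1$, we have $\alpha>0>\beta$, and $q^\mp$ are remote:
$\frac\alpha\beta<\frac{2f_2^2}{9f_3}$.
\end{assumption}

This assumption is in force unless we say otherwise. As
$y_+/x_+=-2f_2^2/(9f_3)$, remoteness means that $z_+>0$. We write $I=(0,z_+)$.

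The reflection $\iota(x,y,z)=(x_+-x,\,y_+-y,\,z_+-z)$ satisfies $f\circ\iota=-f$
and $g\circ\iota=-g$. It exchanges the two sheets and turns \eqref{eq:sys} into a
system of the same form, with $-h\circ\iota$ in place of $h$. It will therefore be
enough to study half of an oscillation.

\subsection{Singular cycles}

For $z\in I$ and $0\le y\le y_+$, the functions $g^\mp=g(X^\mp(y),y,z)$ satisfy
$g^-<0<g^+$. The plane at height $z$ thus contains a singular cycle $\Gamma_z$. It
descends the left sheet from $y=y_+$ to $y=0$, jumps to $x=x_R$, climbs the right
sheet to $y=y_+$, and jumps back to $x=x_L$.

\begin{definition}
Periodic orbits $\gamma_{\eps\delta}$ of \eqref{eq:sys} are called relaxation
oscillations if $x$ has just one minimum and one maximum per period, and if the
Hausdorff distance from $\gamma_{\eps\delta}$ to some $\Gamma_z$, with $z$ in a
fixed compact subset of $I$, tends to zero as $(\eps,\delta)\to(0,0)$.
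\end{definition}

Set $\kappa=h/g$, so that $\dd z/\dd y=\delta\kappa$. The drift along $\Gamma_z$
is $\R=\R^-+\R^+$, where
\begin{equation}\label{eq:R}
\R^-(z)=\int_{y_+}^0\kappa(X^-(y),y,z)\,\dd y
\quad\text{and}\quad
\R^+(z)=\int_0^{y_+}\kappa(X^+(y),y,z)\,\dd y .
\end{equation}
These functions are $C^1$ on $I$. They are continuous on $\bar I$ by dominated
convergence, because $|g^-|\ge\alpha|X^-(y)|\ge c\sqrt y$ for $z\ge0$ and some
$c>0$, and symmetrically for $g^+$. Since $h=\mu+\phi$,
\begin{equation}\label{eq:m}
\R(z)=\T(z)\big(\mu-m(z)\big),\qquad
\T(z)=\int_0^{y_+}\Big(\frac1{g^+}-\frac1{g^-}\Big)\dd y>0,
\end{equation}
where $\T(z)$ is the period of $\Gamma_z$ and $m(z)$ is the time average of
$-\phi$ over $\Gamma_z$. We define
\[
\mu_r^-=m(0)\quad\text{and}\quad\mu_r^+=m(z_+).
\]
The substitution $y=F(x)$ shows that these are the thresholds of \cite{KPK}. By
\eqref{eq:m},
\begin{equation}\label{eq:sign}
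\mu_r^-<\mu<\mu_r^+\quad\Longleftrightarrow\quad\R(0)>0>\R(z_+).
\end{equation}

\section{Singular perturbation}\label{sec:pert}

Fix $\mu$ and a compact interval $J\subset I$. Below, $\eps$ and $\delta$ are
positive and sufficiently small. The positive constants $c$ and $C$, and those
implied by $\Oh(\cdot)$, do not depend on $\eps$, $\delta$, or the initial point.
The symbol $o(1)$ denotes a quantity that tends to zero uniformly as
$(\eps,\delta)\to(0,0)$, in any manner. We put $\rho=\eps^{1/5}$ and use the
sections
\[
\Sigma^-=\{x=x_L+\rho,\ |y-y_+|\le\rho^2\}
\quad\text{and}\quad
\Sigma^+=\iota(\Sigma^-)=\{x=x_R-\rho,\ |y|\le\rho^2\},
\]
with coordinates $(y,z)$. On $\Sigma^-$ we have $f=F'(x_L)\rho+\Oh(\rho^2)<0$, so
both sections are transverse to the flow. Let $\Sigma^-_J$ be the rectangle
$\Sigma^-\cap\{z\in J\}$.

\subsection{Passage along a sheet and through the fold}

We first locate the trajectories.

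\begin{lemma}\label{lem:orbit}
The solution starting at $(y_0,z_0)\in\Sigma^-_J$ first reaches $\{x=\rho\}$ at a
time $T\le C$, and $-C\sqrt\eps\le y(T)\le0$. On $[0,T]$, the function $f$ changes
sign exactly once, and
\[
-C\le g\le-c,\qquad |f|\le C\rho,\qquad z=z_0+\Oh(\delta).
\]
\end{lemma}

\begin{proof}
Fix $r>0$ so small that $g\le-c$ on the box
$[x_L-1,r]\times[-r,y_++r]\times[z_0-r,z_0+r]$, and that $f>0$ on its face
$x=x_L-1$. Let $T$ be the first time at which the solution meets $\{x=\rho\}$ or
the boundary of the box. From $\dot y\le-c$ we get $T\le C$, and hence
$z=z_0+\Oh(\delta)$. Once $y\le0$, we have $f\ge|y|$, since $F\ge0$ for $x\le\rho$.
Then
\[
\frac{\dd}{\dd t}\,y^2=2|y||g|\le Cf=C\eps\dot x,
\]
and integration gives $y\ge-C\sqrt\eps$. So no face of the box is reached, and
$x(T)=\rho$. When $x$ first reaches $0$, we have $-y=\eps\dot x\ge0$; thus
$y(T)\le0$ and $f>0$ at time $T$.

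It remains to study $f$, which satisfies
\begin{equation}\label{eq:f}
\dot f=\frac{F'(x)}{\eps}f+|g|.
\end{equation}
Therefore $f$ can cross zero only upwards, and does so once. Until then $x$
decreases, so $F'(x)<0$ and $f$ increases. This proves $f\ge-C\rho$. Finally, $f$
cannot reach the value $\rho$. Where $|x|\le\rho$, we have
$f\le C\rho^2+C\sqrt\eps<\rho$. Where $x\le-\rho$, the equality $f=\rho$ would give
$\dot f\le-c\rho^2/\eps+C<0$.
\end{proof}

On this arc, $y$ decreases from $y_++o(1)$ to $o(1)$. The relations $x\le\rho$ and
$F(x)=y+o(1)$ force $x=X^-(\max\{y,0\})+o(1)$. As $g\,\dd t=\dd y$, it follows that
\begin{equation}\label{eq:avg}
\int_0^T\kappa g\,\dd t=\R^-(z_0)+o(1)
\quad\text{and}\quad
\int_0^T\kappa_zg\,\dd t=(\R^-)'(z_0)+o(1).
\end{equation}
In particular, $z(T)=z_0+\delta(\R^-(z_0)+o(1))$. The next lemma is the key step.

\begin{lemma}\label{lem:var}
The map $(y_0,z_0)\mapsto(y(T),z(T))$ has the Jacobian matrix
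\[
\begin{pmatrix}
\Oh(\rho)&\Oh(\rho)\\ \Oh(\delta)&1+\delta\big((\R^-)'(z_0)+o(1)\big)
\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
\emph{The variational equation.} With $y$ as the independent variable, the arc
solves $\dd x/\dd y=f/(\eps g)$ and $\dd z/\dd y=\delta\kappa$. A variation
$(\xi,w)$ of $(x,z)$ at fixed $y$, written as a function of $t$, satisfies
\[
\dot\xi=\frac{F'(x)}\eps\,\xi-\frac{\dot x}g(\alpha\xi-w),\qquad
\dot w=\delta g(\kappa_x\xi+\kappa_zw).
\]
Put $A=g\xi$. Since $\dot g=\alpha\dot x+(\beta-\delta\kappa)g$, we obtain
\begin{equation}\label{eq:var}
\dot A=\Big(\frac{F'(x)}\eps+\beta-\delta\kappa\Big)A+\dot x\,w,\qquad
\dot w=\delta(\kappa_xA+\kappa_zg\,w).
\end{equation}
A vector $(0,\eta,\zeta)$ tangent to a plane $\{x=\text{const}\}$ equals
$(-\dot x\eta/g,\,0,\,\zeta-\delta\kappa\eta)$ modulo the vector field. Hence, if
the Jacobian maps $(\eta_0,\zeta_0)$ to $(\eta_T,\zeta_T)$, the corresponding
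solution of \eqref{eq:var} has
\begin{equation}\label{eq:ends}
A=-\dot x\,\eta_t\quad\text{and}\quad w=\zeta_t-\delta\kappa\,\eta_t
\qquad\text{at }t=0\text{ and }t=T.
\end{equation}
We take $|\eta_0|,|\zeta_0|\le1$ and set $W=\max_{[0,T]}|w|$.

\emph{The comparison function.} On a fixed initial time interval $[0,t_1]$ we have
$y\ge y_+/2$, and hence $F'(x)\le-c$. On $[t_1,T]$ we have $F'(x)\le C\rho$. As
$T\le C$ and $\rho$ is small, it follows, with a smaller $c$, that
\[
E(t):=\exp\Big(\frac1\eps\int_0^tF'(x(s))\,\dd s\Big)\le e^{-ct/\eps}
\qquad\text{for }0\le t\le T.
\]
Variation of constants in \eqref{eq:f}, with $f=\eps\dot x$, gives the identity
\begin{equation}\label{eq:P}
P(t):=\int_0^t\frac{E(t)}{E(s)}\,\frac{|g(s)|}{\eps}\,\dd s
=\dot x(t)-\dot x(0)E(t).
\end{equation}
Here $|\dot x(0)|\le C\rho/\eps$ and $\dot x(T)\ge F(\rho)/\eps\ge1$. Since $x$ is
bounded and $T\ge t_1$, we conclude that
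\begin{equation}\label{eq:Pbounds}
\int_0^T\Big(P+\frac E\eps\Big)\dd t\le C
\quad\text{and}\quad
P(T)+\frac{E(T)}\eps\le C\dot x(T).
\end{equation}

\emph{The comparison.} In the first equation of \eqref{eq:var}, we have
$\beta-\delta\kappa\le0$. Moreover, $|A(0)|\le C\rho/\eps$ and
$|\dot x\,w|\le C\rho W|g|/\eps$, by Lemma~\ref{lem:orbit}. Variation of constants
therefore yields
\[
|A|\le C\rho\Big(\frac E\eps+WP\Big).
\]
By \eqref{eq:ends} and \eqref{eq:Pbounds},
\begin{equation}\label{eq:key}
|\eta_T|+\int_0^T|A|\,\dd t\le C\rho(1+W).
\end{equation}
The second equation of \eqref{eq:var} now gives $|w-\zeta_0|\le C\delta(1+W)$ on
$[0,T]$. Hence $W\le2$, $w=\zeta_0+\Oh(\delta)$, and $\eta_T=\Oh(\rho)$.
Integrating that equation over $[0,T]$, and using \eqref{eq:ends} and
\eqref{eq:key}, we find
\[
\zeta_T=\zeta_0+\Oh(\delta)\eta_0+\delta\zeta_0\int_0^T\kappa_zg\,\dd t
+\Oh(\delta\rho+\delta^2).
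\]
The lemma follows from \eqref{eq:avg} on taking $(\eta_0,\zeta_0)=(1,0)$ and
$(0,1)$.
\end{proof}

\subsection{The return map}

The jump that follows the fold is a regular perturbation problem.

\begin{proposition}\label{prop:return}
The flow defines a $C^1$ return map $\Pi=(\Pi_1,\Pi_2):\Sigma^-_J\to\Sigma^-$, with
\begin{gather*}
\Pi_1(y,z)=y_++\Oh(\sqrt\eps),\qquad \Pi_2(y,z)=z+\delta\big(\R(z)+o(1)\big),\\
D\Pi(y,z)=\begin{pmatrix}
\Oh(\rho)&\Oh(\rho)\\ \Oh(\delta)&1+\delta\big(\R'(z)+o(1)\big)
\end{pmatrix}.
\end{gather*}
The trajectory from $(y,z)$ to $\Pi(y,z)$ lies at Hausdorff distance $o(1)$ from
$\Gamma_z$, and $\dot x$ changes sign exactly twice on it. If $\phi$ is analytic,
then so is $\Pi$.
\end{proposition}

\begin{proof}
The arc of Lemma~\ref{lem:orbit} ends at $x=\rho$ with
$y=\Oh(\sqrt\eps)=\Oh(\rho^{5/2})$. On $[\rho,x_R-\rho]$ we have $F\ge2c\rho^2$, so
$f\ge c\rho^2$ as long as $|y|\le c\rho^2$. There, we take $x$ as the independent
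variable:
\[
\frac{\dd y}{\dd x}=\frac{\eps g}f=\Oh(\rho^3),\qquad
\frac{\dd z}{\dd x}=\frac{\eps\delta h}f=\Oh(\delta\rho^3).
\]
Thus $y$ remains $\Oh(\sqrt\eps)$, and the solution reaches $\Sigma^+$. The
derivatives of the two right-hand sides with respect to $(y,z)$ are
$\Oh(\eps/\rho^4)=\Oh(\rho)$ and $\Oh(\delta\rho)$, respectively. By Gronwall's
inequality, the Jacobian of the jump differs from the identity by $\Oh(\rho)$ in
its first row and by $\Oh(\delta\rho)$ in its second.

The transition $\Sigma^-_J\to\Sigma^+$ therefore changes $z$ by
$\delta(\R^-(z)+o(1))$, and its Jacobian still has the form given in
Lemma~\ref{lem:var}. Applying this to the reflected system, on a slightly larger
interval, gives the same statements for $\Sigma^+\to\Sigma^-$, with $\R^+$ in place
of $\R^-$. Composing the two transitions yields the estimates. All sections are
crossed transversally, so $\Pi$ is as regular as the vector field.
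\end{proof}

\subsection{Stable relaxation oscillation}

We can now prove the theorem.

\begin{theorem}\label{thm}
Let Assumption~\ref{asu} hold, and let $\mu_r^-<\mu<\mu_r^+$. There are
$\eps_0,\delta_0>0$ such that, for every
$(\eps,\delta)\in(0,\eps_0)\times(0,\delta_0)$, Equation~\eqref{eq:sys} has an
orbitally stable relaxation oscillation $\gamma_{\eps\delta}$. Moreover:
\begin{enumerate}
\item If $\phi$ is real analytic, then $\gamma_{\eps\delta}$ is orbitally
asymptotically stable.
\item If $\R(\hat z)=0>\R'(\hat z)$ for some $\hat z\in I$, then
$\gamma_{\eps\delta}$ can be chosen to converge to $\Gamma_{\hat z}$. It is then
hyperbolic and attracting, with nontrivial Floquet multipliers $o(1)$ and
$1+\delta(\R'(\hat z)+o(1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:sign}, we can choose $J=[a,b]\subset I$ with $\R(a)>0>\R(b)$. By
Proposition~\ref{prop:return}, it suffices to find a fixed point of $\Pi$ with the
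stated stability. We may assume that all entries of
$D\Pi-\operatorname{diag}(0,1)$ have modulus at most $\frac15$.

\emph{Existence.} For each $z\in J$, the map $\Pi_1(\cdot,z)$ contracts the
interval $|y-y_+|\le\rho^2$ into its interior. Its fixed point $\sigma(z)$ is
$\frac14$-Lipschitz in $z$. With $p(z)=(\sigma(z),z)$, we have
\[
\Pi(p(z))=p(z)+(0,d(z)),\qquad\text{where }d(z)=\delta\big(\R(z)+o(1)\big).
\]
The function $d$ is continuous, and $d(a)>0>d(b)$. Let $z^*$ maximise
$\int_a^zd(s)\,\dd s$ over $J$. Then $a<z^*<b$ and $d(z^*)=0$, so $p(z^*)$ is a
fixed point in the interior of $\Sigma^-_J$. By maximality, there are
$a'<z^*<b'$, arbitrarily close to $z^*$, with $d(a')\ge0\ge d(b')$.

\emph{Stability.} Write $(y,z)\preceq(y',z')$ if $|y'-y|\le z'-z$. The matrix
$D\Pi$ maps a vector $(\eta,\zeta)$ with $|\eta|\le\zeta$ to a vector
$(\eta',\zeta')$ with $|\eta'|\le\frac25\zeta$ and $\zeta'\ge\frac35\zeta$. As
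$\Sigma^-_J$ is convex, $\Pi$ preserves the order $\preceq$. Since $\sigma$ is
$\frac14$-Lipschitz, the sets
\[
N=\{v:\ p(a')\preceq v\preceq p(b')\}
\]
are compact neighbourhoods of $p(z^*)$, and they shrink to that point as
$a',b'\to z^*$. They satisfy $\Pi(N)\subset N$, because $p(a')\preceq\Pi(p(a'))$
and $\Pi(p(b'))\preceq p(b')$. Hence $p(z^*)$ is stable.

\emph{Statement 1.} If $\phi$ is analytic, then so are $\sigma$ and $d$, by the
implicit function theorem. Thus $z^*$ is an isolated zero of $d$, and a small $N$
contains no fixed point other than $p(z^*)$. The iterates of $p(a')$ and of $p(b')$
are monotone sequences in $N$, so both converge to $p(z^*)$. The iterates of any
other point of $N$ lie between them.

\emph{Statement 2.} Choose $J$ around $\hat z$ so small that $\R'<0$ on $J$. From
$d(z^*)=0$ we get $\R(z^*)=o(1)$, and so $z^*=\hat z+o(1)$. The matrix
$M=D\Pi(p(z^*))$ tends to $\operatorname{diag}(0,1)$; hence its eigenvalues are
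$\nu_1=o(1)$ and $\nu_2=1+o(1)$. The characteristic equation
\[
(\nu_2-M_{11})(\nu_2-M_{22})=M_{12}M_{21}=\Oh(\delta\rho)
\]
then gives $\nu_2=M_{22}+\Oh(\delta\rho)=1+\delta(\R'(\hat z)+o(1))<1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm} contains \cite[Theorem~2]{KPK}, which has three further
hypotheses on $\phi$; they are listed in Appendix~\ref{app}. The proof in
\cite{KPK} infers from them that $\R'<0$ on $I$, which is a special case of
Statement~2. That inference is not valid in general. Indeed, Appendix~\ref{app}
shows that under those hypotheses there may be no asymptotically stable relaxation
oscillation at all. For general smooth $\phi$, stability must therefore be
understood in the sense of Lyapunov, as it is above.
\end{remark}

\begin{remark}
For any given $\phi$, Statement~2 applies to almost every
$\mu\in(\mu_r^-,\mu_r^+)$. By Sard's theorem, almost every $\mu$ is a regular value
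of $m|_I$. The smallest solution $\hat z$ of $m(z)=\mu$ then has $m'(\hat z)>0$,
and $\R'(\hat z)<0$ by \eqref{eq:m}.
\end{remark}

\section{Application to the Koper model}\label{sec:koper}

For $k<0$, put $\ell=(2+\lambda)/|k|$. In the coordinates
$(x+1,\,y+\ell,\,1-2\ell-z)$, Equation~\eqref{eq:koper} takes the form
\eqref{eq:sys}, with
\[
\eps=\frac\epsilon{|k|},\quad F(x)=\frac{3x^2-x^3}{|k|},\quad
\alpha=1,\quad\beta=-2,\quad\mu=\frac{k+\lambda+2}k,\quad\phi=-y-z.
\]
Here $z_+=2-8/|k|$, so Assumption~\ref{asu} holds precisely when $k<-4$.

\begin{proposition}
Let $k<-4$. Then $\mu_r^+-\mu_r^-\ge z_+>0$. For each $\mu\in(\mu_r^-,\mu_r^+)$,
the drift $\R$ has exactly one zero $\hat z\in I$. For all small $\epsilon$ and
$\delta$, the Koper model has a hyperbolic, attracting relaxation oscillation
which converges to $\Gamma_{\hat z}$.
\end{proposition}

\begin{proof}
Put $\omega=1/g^+-1/g^->0$ and $S=1/g^++1/g^-$, so that $\partial_z\omega=S\omega$.
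Both $g^\mp$ decrease in $y$ and have constant sign, so $S$ increases in $y$. Given
$z\in I$, take $\mu=m(z)$ and set $\bar y=\mu-z$. Then
$\R(z)=\int_0^{y_+}(\bar y-y)\,\omega\,\dd y=0$, which forces $0<\bar y<y_+$. As in
Chebyshev's integral inequality, we may subtract a constant from $S$ to obtain
\[
\R'(z)=-\T(z)+\int_0^{y_+}(\bar y-y)\big(S(y)-S(\bar y)\big)\,\omega\,\dd y
\le-\T(z).
\]
By \eqref{eq:m}, this says that $m'\ge1$ on $I$. All claims now follow from
\eqref{eq:m} and Statement~2 of Theorem~\ref{thm}.
\end{proof}

\section{Conclusions}\label{sec:concl}

The identity \eqref{eq:P} treats an attracting sheet and its fold together, and so
replaces both the slow manifold and the blow-up. The estimates are uniform in
$\delta$ because every error in the $z$-component carries a factor of $\delta$. In
exchange, they are not sharp in $\eps$. For instance, we bound the overshoot at the
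fold by $\Oh(\eps^{1/2})$, whereas its true order is $\eps^{2/3}$ \cite{MR,KS}. The
theorem does not need such precision.

Proposition~\ref{prop:return} holds for every $\mu$. If $\R<0$ on $J$, it shows
that each large oscillation lowers $z$ by at least $c\delta$ until $z$ leaves $J$.
This is the drift that underlies \cite[Theorem~3]{KPK}. Our comparison requires
$g\ne0$ at the fold, however, so it says nothing about passage near $q^\mp$, and it
does not prove the mixed-mode statements in \cite[Theorems~1 and~3]{KPK}.

The first of these, on double epochs of slow dynamics for $z_+\le0$, needs a
stronger hypothesis than the stated ones, which are (H1) below and
$0<\mu<-\phi(q^+)$. For $z_+<0$, both hold with $\mu=1$ and
$\phi=-(1+n(z-z_+/2)^2)\tanh x$ when $n$ is large. Yet $\dot z>0$ on the whole plane
$z=z_+/2$, so no trajectory alternates between small neighbourhoods of $q^-$ and
$q^+$.

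\appendix

\section{Sharpness of the stability statement}\label{app}

The further hypotheses in \cite[Theorem~2]{KPK}, Assumptions~2 to~4 there, are as
follows.
\begin{itemize}
\item[(H1)] $\phi(q^-)=0\ge\phi(q^+)$; on the curve $\{f=g=0\}$, one has $\phi>0$
for $x<0$ and $\phi<0$ for $x>x_+$.
\item[(H2)] $-\phi(q^-)<\mu_r^-<\mu_r^+<-\phi(q^+)$.
\item[(H3)] $\partial_z\phi\le0$ for $z\in\bar I$.
\end{itemize}

\begin{proposition}
There are a $C^\infty$ function $\phi$ satisfying \textup{(H1)--(H3)} and a value
$\mu\in(\mu_r^-,\mu_r^+)$ for which $\R$ vanishes on an interval and, for small
$\eps$ and $\delta$, no relaxation oscillation is asymptotically stable.
\end{proposition}

\begin{proof}
Let $K\subset I$ be a compact interval of positive length. Choose a smooth function
$\psi:\mathbb R\to(-1,1)$ with $\psi=0$ on $K$ and $\psi'<0$ outside $K$. Put
\[
\mu=\psi(0)\quad\text{and}\quad\phi=g+\psi(z)e^{-g^2}-\psi(0).
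\]
On $\{f=g=0\}$ we have $\phi=\psi(z)-\psi(0)$, with $z<0$ for $x<0$ and $z>z_+$ for
$x>x_+$. This gives (H1). Next,
$\partial_z\phi=-1+(\psi'+2g\psi)e^{-g^2}<0$, since $2|g|e^{-g^2}<1$. This gives
(H3). The time average of $g=\dot y$ over $\Gamma_z$ is zero. Hence
$m(z)=\psi(0)-\theta(z)\psi(z)$, where $\theta(z)\in(0,1)$ is the time average of
$e^{-g^2}$. As $\psi(0)>0>\psi(z_+)$, we obtain
\[
0<\mu_r^-<\mu<\mu_r^+<\psi(0)-\psi(z_+)=-\phi(q^+),
\]
which includes (H2). Moreover, $\R=\T\theta\psi$ vanishes on $K$.

The function $H=z-\delta y$ satisfies $\dot H=\delta\psi(z)e^{-g^2}$. Along a
relaxation oscillation $\gamma$, the range of $z$ is shorter than $K$ when $\eps$
and $\delta$ are small. So $\psi(z)$ does not take both signs in some neighbourhood
$U$ of $\gamma$; suppose that $\psi\ge0$ there, the other case being symmetric.
Then $H$ is nondecreasing along solutions in $U$, and hence constant on $\gamma$.
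Points with a larger value of $H$ exist arbitrarily close to $\gamma$, and their
trajectories cannot converge to $\gamma$ while staying in $U$.
\end{proof}

\end{document}
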